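\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\A}{{\mathbb{A}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Gm}{{\mathbb{G}_m}}

\begin{document}

\title{A Crepant Resolution with Nontrivial Brauer Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
\noindent
We construct a finite group $G \subset SL(8,\C)$ such that $\C^8/G$ has a
crepant resolution with nontrivial Brauer group, and prove the twisted McKay
correspondence for it. The resolution is an algebraic space, and no crepant
resolution of $\C^8/G$ is a scheme.
\end{abstract}

\section{Introduction}

Let $G \subset SL(V)$ be a finite group and $X \to V/G$ a crepant resolution.
The McKay correspondence describes $X$ in terms of $G$. The Betti numbers of
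$X$ count conjugacy classes, cf.\ \cite{Ba}, \cite{DL}, and Reid conjectured in
\cite{Re} that $H_\bullet(X,\Z)$ has a basis indexed by these classes. One also
expects an equivalence $D^b_G(V) \simeq D^b(X)$. For projective resolutions
see \cite{BKR} in dimension three, \cite{BK} for symplectic groups and
\cite{Ka} for abelian groups.

Baranovsky and Petrov brought the Brauer group into this picture. They showed
in \cite{BP} that for any resolution of $V/G$ the group
$Br(X) = H^2_{\acute{e}t}(X,\mathcal{O}^*)$ is the \textit{Bogomolov multiplier}
$$
B_0(G) = \bigcap_{A \subset G \text{ abelian}}
Ker\big(H^2(G,\C^*) \to H^2(A,\C^*)\big).
$$
By \cite{Bo} this is the unramified Brauer group of $\C(V)^G$, the obstruction
to stable rationality used by Saltman in \cite{Sa}. For linear actions, the
conjecture of \cite{BP} reads as follows.

\bigskip
\noindent
\textbf{Conjecture} \textit{(twisted McKay correspondence) If $X \to V/G$ is a
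crepant resolution and $\alpha \in B_0(G)$, then
$D^b_{G,\alpha}(V) \simeq D^b(X,\alpha)$.}

\bigskip
\noindent
To our knowledge no linear case with $\alpha \neq 0$ has been found. The
example in \cite{BP} acquires a crepant resolution only after the small
strata of $V$ are deleted. The first open problem of \cite{BP} therefore asks

\bigskip
\noindent
\textbf{Question.} Is there a finite $G \subset SL(V)$ such that
$B_0(G) \neq 0$ and $V/G$ has a crepant resolution?

\bigskip
\noindent
In this paper a \textit{resolution} is a proper birational morphism from a
smooth algebraic space over $\C$, so its source is in particular a complex
manifold. With this convention the answer is yes.

\begin{theorem}\label{main}
There is a group $G \subset SL(V)$ of order $2^{14}$, with $\dim V = 8$, and a
crepant resolution $X \to V/G$ such that

(a) $Br(X) = B_0(G) \simeq H^3(X,\Z)_{tors} \simeq \Z/2$;

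(b) $D^b_{G,\alpha}(V) \simeq D^b(X,\alpha)$ for both classes
$\alpha \in B_0(G)$;

(c) no crepant resolution of $V/G$ is a scheme.
\end{theorem}

Thus a linear quotient with a crepant resolution need not be stably rational.
Reid's conjecture on integral homology fails for $X$, although the categorical
correspondence holds. The nonzero class $\alpha$ is nontrivial on the
stabilizer of the origin, so it is not pulled back from $V/G$, and the twisted
equivalence is not just the untwisted one twisted along the base.

Part (c) shows that for linear quotients the existence of a crepant resolution
depends on whether algebraic spaces are allowed. It also marks the limit of
our answer: if $X$ is required to be a variety, the Question remains open.
Nor do we prove the Conjecture in general.

In Section 2 we define $G$ and compute $B_0(G)$. In Section 3 we construct a
projective crepant modification of $V/G$ with only transversal ordinary double
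points, and obtain $X$ as its small resolution. In Section 4 we join $[V/G]$ to
$X$ by a chain of wall crossings and carry $\alpha$ along it, adapting the
window method of \cite{Se}, \cite{HL}, \cite{BFK}. Part (c) is proved in
Section 5, and Section 6 lists some open problems.

\bigskip
\noindent
\textbf{Remark.} The geometry of $X$ resembles that of the Artin--Mumford
double solid \cite{AM}, whose small resolutions also carry a Brauer class and
are not schemes; see \cite{KKSS} for further threefolds of this kind. Burek and
Cynk \cite{BC} have recently used fiber products of dihedral groups to produce
fourfolds with no projective crepant resolution. Our equations are similar to
theirs, and Section 5 shares with \cite{BC} the idea of recovering a piece of a
hypothetical resolution from its divisorial valuations.

\section{The group and its Bogomolov multiplier}

Throughout, $i = \sqrt{-1}$, and indices $j,k,l$ appearing together satisfy
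$\{j,k,l\} = \{1,2,3\}$. Let $V = V_0 \oplus V_1 \oplus V_2 \oplus V_3$, where
$V_n = \C^2$ has coordinates $u_n, v_n$. Put
$$
r = \sigma_1 = \begin{pmatrix} 0 & 1 \\ 1 & 0 \end{pmatrix}, \quad
\sigma_2 = \begin{pmatrix} 0 & -i \\ i & 0 \end{pmatrix}, \quad
\sigma_3 = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}, \quad
\rho = \begin{pmatrix} i & 0 \\ 0 & 1 \end{pmatrix}.
$$
Let $G \subset SL(V)$ be generated by
$$
\begin{array}{lll}
\gamma_1 = (1,1,r,r), & \gamma_2 = (1,r,1,r), & \gamma_3 = (1,r,r,1), \\
x_1 = (\sigma_1,1,\rho,\rho), & x_2 = (\sigma_2,\rho,1,\rho), &
x_3 = (\sigma_3,\rho,\rho,1),
\end{array}
$$
and write $K = \C(V)^G$. We will use the semi-invariants
$$
b_1 = u_0^2 - v_0^2, \quad b_2 = i(u_0^2+v_0^2), \quad b_3 = 2u_0v_0,
$$
$$
a_j = u_j^4+v_j^4, \quad \delta_j = u_j^4 - v_j^4, \quad
w_j = \sqrt{2}\,u_jv_j, \quad s_j = w_j^2 \qquad (j = 1,2,3),
$$
together with $z = \delta_1\delta_2\delta_3$ and $\xi = w_1w_2w_3$. They satisfy
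\begin{equation}\label{eqs}
b_1^2+b_2^2+b_3^2 = 0, \qquad z^2 = \prod_{j=1}^3 (a_j^2 - s_j^2), \qquad
\xi^2 = s_1s_2s_3.
\end{equation}
The $\gamma_l$ fix all the variables in \eqref{eqs}, while $x_l$ changes the
signs of $b_l, s_j, s_k, \xi$ and fixes the others. Let $H \simeq (\Z/2)^3$ be
the group generated by these three sign changes.

\begin{lemma}\label{inv}
One has $|G| = 2^{14}$ and $K = \C(a,s,b,z,\xi)^H$. The variety $V/G$ is the
normalization in $K$ of
$$
Y = \{(a,s,b) \in \A^9 \mid b_1^2+b_2^2+b_3^2 = 0\}/H.
$$
\end{lemma}
\textit{Proof.} The map $(a,s,b)$ is finite of degree $2 \cdot 16^3$ onto its
image, and $z, \xi$ generate an extension of degree 4 of $\C(a,s,b)$. Hence
$\C(V)$ has degree $2^{11}$ over $\C(a,s,b,z,\xi)$. It suffices to show that the
kernel of $G \to H$ has at least $2^{11}$ elements.

The commutator $[x_1,x_2]$ is $-1$ on $V_0$, and $[\gamma_k,x_l]$ is
$diag(-i,i)$ on $V_j$. Each is trivial on the other summands, so they generate
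a subgroup $N$ of order $2^7$. It lies in the kernel and fixes all $\delta_j$
and $w_j$. The kernel also contains the $\gamma_l$ and the $x_l^2$, which give
16 different sign changes of the $\delta_j$ and $w_j$. $\square$

\bigskip
\noindent
Define homomorphisms $c_j, t_j: G \to \F_2$ by
$\delta_j \circ g = (-1)^{c_j(g)}\delta_j$ and
$s_j \circ g = (-1)^{t_j(g)} s_j$. Then
$$
c_1+c_2+c_3 = t_1+t_2+t_3 = 0,
$$
and $(c_1,c_2,t_1,t_2)$ maps $G$ onto $\Gamma = \F_2^4$. Up to a scalar, $g$
acts on $V_0$ by $\sigma_1^{t_2(g)}\sigma_2^{t_1(g)}$, and on the span of
$u_j^2, v_j^2$ by $\sigma_1^{c_j(g)}\sigma_3^{t_j(g)}$. This gives four
two-dimensional projective representations of $\Gamma$. If we identify
$H^2(\Gamma,\C^*)$ with the group of alternating forms on $\Gamma$, their
classes are
$$
\omega_0 = t_1 \wedge t_2, \qquad \omega_j = c_j \wedge t_j \quad (j=1,2,3).
$$

\begin{theorem}\label{bog}
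The group $B_0(G)$ has order two. It is generated by the class $\alpha$ of the
cocycle $(g,h) \mapsto (-1)^{c_2(g)t_1(h)}$.
\end{theorem}
\textit{Proof.} Suppose that $g$ and $h$ commute. The four projective
representations come from linear representations of $G$, so
$\omega_0, \ldots, \omega_3$ vanish on $\langle g,h \rangle$. On this subgroup
$t_1$ and $t_2$ are then linearly dependent, hence one of $t_1,t_2,t_3$ is zero.
Accordingly $c_2 \wedge t_1$ restricts to $0$, to $\omega_1+\omega_3$ or to
$\omega_2$, and so vanishes. Thus the cocycle is symmetric on every abelian
subgroup, and $\alpha \in B_0(G)$.

In $G$ we have $[\gamma_1,x_2] = [\gamma_2,x_1] = (1,1,1,[r,\rho])$. The form
$c_2 \wedge t_1$ is 1 on the first pair and 0 on the second. Hence in the
central extension defined by $\alpha$ the two commutators differ by a sign,
and $\alpha \neq 0$.

For the upper bound let $\Gamma$ act on $\Pi = (\PP^1)^4$ by the four projective
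representations. We have $\Pi = (\prod \PP(V_n))/N$, so $V/G$ is birational to
a torsor under a torus over $\Pi/\Gamma$. Therefore $K$ is purely transcendental
over $\C(\Pi)^\Gamma$, and the two fields have the same unramified Brauer group.
Every nontrivial element of $\Gamma$ moves at least two factors of $\Pi$, so the
locus $U \subset \Pi$ where the action is free has complement of codimension
$\geq 2$. Thus $\mathcal{O}^*(U) = \C^*$, $Br(U) = 0$, and $Pic(U) = \Z^4$ with
trivial action. The Hochschild--Serre sequence gives
$$
Br(U/\Gamma) = H^2(\Gamma,\C^*)/\langle \omega_0,\ldots,\omega_3 \rangle.
$$
This group contains all unramified classes and has basis $c_2 \wedge t_1$,
$c_1 \wedge c_2$. The second form is nonzero on the commuting pair
$\gamma_1, \gamma_2$, so it does not lie in $B_0(G)$. $\square$

\section{The resolution}

We first resolve $Y$, using homogeneous coordinates. Take sixteen variables
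$A_j, S_j, e_j, B_j, \tau_j$ $(j=1,2,3)$ and $e_0$, and put
$$
m_j = \tau_jB_j^2, \qquad \Delta_j = A_j^2 - \tau_k\tau_lS_j^2.
$$
Let $Z \subset \A^{16}$ be the smooth irreducible variety defined by
$$
m_1+m_2+m_3 = 0, \qquad (m_1,m_2,m_3) \neq 0, \qquad (A_j,S_j) \neq 0
\text{ for all } j.
$$
At most one of the $m_j$ vanishes at any point of $Z$. Let $\widehat{Z} \to Z$
be the finite cover
$$
z^2 = \Delta_1\Delta_2\Delta_3, \qquad \xi^2 = e_0e_1e_2e_3S_1S_2S_3.
$$
A torus with coordinates $\nu_0,\ldots,\nu_3,\lambda_1,\lambda_2,\lambda_3$ acts
on $\widehat{Z}$ with the weights
$$
\begin{array}{c|c|c|c|c|c|c|c}
A_j & S_j & e_j & B_j & \tau_j & e_0 & z & \xi \\ \hline
\nu_j & \nu_j\lambda_k\lambda_l & \nu_j^{-1} & \nu_0\lambda_j & \lambda_j^{-2} &
\nu_0^{-2} & \nu_1\nu_2\nu_3 & \nu_0^{-1}\lambda_1\lambda_2\lambda_3
\end{array}
$$
The element with $\nu_0 = \lambda_1 = \lambda_2 = \lambda_3 = -1$ and
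$\nu_1=\nu_2=\nu_3=1$ acts trivially; let $T$ be the quotient torus. The product
of the weights of the eighteen variables is
$(\nu_1\nu_2\nu_3\lambda_1\lambda_2\lambda_3)^2$, and so is the product of the
weights of the three equations. By adjunction, the dualizing sheaf of
$\widehat{Z}$ has a $T$-invariant generator $\Omega$.

Where all $e_n$ and $\tau_j$ are nonzero, a $T$-orbit meets the slice
$e_n = \tau_j = 1$ in an orbit of the subgroup $\nu_n = 1$, $\lambda_j = \pm 1$.
With $A = a$, $S = s$, $B = b$, the slice is an open subset of the variety
\eqref{eqs} and this subgroup acts as $H$. Hence $\C(\widehat{Z})^T = K$, and
under this identification
\begin{equation}\label{dict}
b_j^2 = e_0\tau_jB_j^2, \qquad w_j^4 = \tau_k\tau_le_j^2S_j^2, \qquad
\delta_j^2 = e_j^2\Delta_j.
\end{equation}
Consider two open subsets of $Z$:
$$
Z^\circ = \{\tau_1\tau_2\tau_3 \neq 0\}, \qquad
Z^{s} = \{(B_l,\, e_jS_j,\, e_kS_k) \neq 0 \text{ for } l = 1,2,3\}.
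$$
The same superscripts will denote their preimages in any space over $Z$. Let $Q$
be the total space of $\mathcal{O}_{\PP^2}(-2)$ over the conic
$\sum B_j^2 = 0$, with fiber coordinate $e_0$. Setting $\tau_j = 1$ shows that
\begin{equation}\label{circ}
Z^\circ/T = \big(Q \times (Bl_0\,\A^2)^3\big)/H.
\end{equation}

\begin{lemma}\label{base}
The variety $Z^s$ is a $T$-torsor over a smooth variety $M$ which is projective
and birational over $Y$.
\end{lemma}
\textit{Proof.} The formula $b = \sqrt{e_0}\,B$ makes $Q$ a resolution of
$\{\sum b_j^2 = 0\}/\pm 1$. The product of the three generators of $H$ is $-1$
on $b$ and trivial on $a$ and $s$. Hence $(Q \times \A^6)/H$ is projective and
birational over $Y$.

Blow up the three disjoint smooth subvarieties $B_l = s_j = s_k = 0$ of
$Q \times \A^6$. In homogeneous coordinates, we replace $B_l$ by
$\varepsilon_lB_l$ and $s_j$ by $\varepsilon_k\varepsilon_ls_j$, require
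$(B_l,s_j,s_k) \neq 0$ in the new variables, and divide by three copies of $\Gm$.
The $l$-th copy has weight 1 on $B_l,s_j,s_k$ and weight $-1$ on
$\varepsilon_l$. Now $H$ acts by changing the signs of the $\varepsilon_l$, so
the quotient by $H$ is obtained by putting $\tau_l = \varepsilon_l^2$. Finally
blow up the loci $a_j = s_j = 0$, by substituting $a_j = e_jA_j$,
$s_j = e_jS_j$. The result is a geometric quotient $M = Z^s/T$, projective and
birational over $Y$, with affine quotient map.

It remains to see that stabilizers are trivial. Take a point of $Z^s$ with
$m_jm_k \neq 0$. An element fixing it satisfies
$\nu_0 = \lambda_j = \lambda_k = \pm 1$, and in $T$ we may take the sign $+$. It
then multiplies $(B_l,e_jS_j,e_kS_k)$ by $\lambda_l$, so $\lambda_l = 1$. Since
the three pairs $(A_n,S_n)$ are nonzero, $\nu_1=\nu_2=\nu_3=1$. $\square$

\bigskip
\noindent
The cover $\widehat{Z} \to Z$ is the pullback of the toric variety
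$$
C = \{z^2 = y_1y_2y_3\} \times \{\xi^2 = f_1 \cdots f_7\} \longrightarrow
\A^3 \times \A^7
$$
along the map
$\phi = (\Delta_1,\Delta_2,\Delta_3;\, e_0,e_1,e_2,e_3,S_1,S_2,S_3)$. The two
factors of $C$ are the quotients of $\C^3$ and $\C^7$ by the groups of even sign
changes. They have projective toric crepant resolutions $\widetilde{C}_3$ and
$\widetilde{C}_7$, cf.\ \cite{DHZ}. Choose any $\widetilde{C}_7$, and take for
$\widetilde{C}_3$ the resolution symmetric in $y_1,y_2,y_3$. It has four charts
$\A^3$, on which $z = \zeta_1\zeta_2\zeta_3$ and
$$
\begin{array}{c|c}
(y_1,\ y_2,\ y_3) & y_1 - y_2 \\ \hline
(\zeta_2\zeta_3,\ \zeta_1\zeta_3,\ \zeta_1\zeta_2) & \zeta_3(\zeta_2-\zeta_1) \\
(\zeta_1^2\zeta_2\zeta_3,\ \zeta_3,\ \zeta_2) & \zeta_3(\zeta_1^2\zeta_2-1) \\
(\zeta_3,\ \zeta_1\zeta_2^2\zeta_3,\ \zeta_1) & \zeta_3(1-\zeta_1\zeta_2^2) \\
(\zeta_2,\ \zeta_1,\ \zeta_1\zeta_2\zeta_3^2) & \zeta_2 - \zeta_1
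\end{array}
$$
The exceptional divisor $E$ over the line $y_1=y_2=0$ is given by $\zeta_3 = 0$
in the first three charts and does not meet the fourth. In the first three
charts $y_1-y_2 = \zeta_3d$, where $d=0$ is smooth and transversal to $E$. Put
$$
\widetilde{C} = \widetilde{C}_3 \times \widetilde{C}_7, \qquad
W = Z \times_{\A^{10}} \widetilde{C}.
$$
Since $T$ acts on $C$ through the big torus, it acts on $W$.

\begin{lemma}\label{nodes}
The variety $W$ is smooth outside a smooth subvariety of codimension three,
along which it has transversal ordinary double points. There is a
$T$-equivariant small resolution $\widetilde{W} \to W$ by an algebraic space,
which is an isomorphism over $W^\circ$. The form $\Omega$ pulls back to a
nowhere vanishing form on $\widetilde{W}$.
\end{lemma}
\textit{Proof.} Take a point of $Z$ with, say, $m_1m_2 \neq 0$. The variables
other than $B_1$ are \'etale coordinates there. If $\Delta_j$ vanishes at the
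point, then $S_j \neq 0$. If moreover $A_j \neq 0$, then $\Delta_j$ can replace
the coordinate $A_j$. If instead $A_j = 0$, then $j \neq 3$ and $\tau_3 = 0$, and
$\Delta_j$ can replace the coordinate $\tau_3$. Therefore the vanishing
components of $\phi$ are part of a coordinate system, unless the point lies in
$$
\Sigma_3 = \{A_1 = A_2 = \tau_3 = 0\}.
$$
Multiplying the components of $\phi$ by units does not change $W$ \'etale
locally, thanks to the torus action on $\widetilde{C}$. In particular the
nonvanishing components may be replaced by 1. It follows that away from
$\Sigma_3$ and the analogous loci $\Sigma_1,\Sigma_2$, the map
$W \to \widehat{Z}$ is a crepant resolution.

To study $\Sigma_3$ we use the $T$-equivariant \'etale map
$$
Z_3 = \{(x,\kappa) \in Z \times \A^1 \mid m_1m_2 \neq 0,\
\kappa^2 = m_2/m_1,\ \kappa \neq -i\} \longrightarrow Z.
$$
Since $m_2/m_1 = -1$ when $m_3 = 0$, \textit{this map is an isomorphism over the
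divisor $m_3=0$}, which contains $\Sigma_3$. On the part of $Z_3$ where
$S_1S_2 \neq 0$ put
$$
p_1 = \frac{A_1}{S_1}, \qquad p_2 = \frac{\kappa B_1A_2}{B_2S_2}, \qquad
\theta = \tau_2\tau_3.
$$
Then $\Delta_1 = S_1^2(p_1^2-\theta)$ and
$\Delta_2 = (\tau_1/\tau_2)S_2^2(p_2^2-\theta)$, and along $\Sigma_3$ the
functions $p_1,p_2,\theta$ can replace the coordinates $A_1,A_2,\tau_3$. Drop the
unit factors and eliminate $\theta = p_1^2-y_1$. Up to smooth factors, $W$ is
then \'etale locally the hypersurface
$$
\{p_1^2 - p_2^2 = y_1-y_2\} \subset \A^2 \times \widetilde{C}_3.
$$
This is smooth in the fourth chart. In the other three it reads
\begin{equation}\label{node}
(p_1-p_2)(p_1+p_2) = \zeta_3d.
\end{equation}
Its singular locus $p_1=p_2=\zeta_3=d=0$ consists of transversal ordinary double
points and lies over $\Sigma_3$. This proves the first assertion.

On $W_3 = W \times_Z Z_3$ consider the $T$-invariant ideal generated by the ideal
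of $E$ and by $A_1S_2B_2 - \kappa A_2S_1B_1$. On the preimage of $E$ we have
$\Delta_1=\Delta_2=0$, hence $S_1S_2 \neq 0$ and $p_1^2=p_2^2$, and the ideal is
$(\zeta_3,\, p_1-p_2)$. It is invertible where $p_1 \neq 0$. By \eqref{node} it
is also invertible where $p_1=p_2=0$ and $d \neq 0$. Its blowup
$\widetilde{W}_3 \to W_3$ is therefore a small resolution of the double points
and an isomorphism elsewhere. Define $\widetilde{W}_1$ and $\widetilde{W}_2$ in
the same way.

The three $W_l$ and the smooth locus form an \'etale cover of $W$, in which each
singular point has exactly one preimage. Hence the blowups agree on overlaps.
As in Hironaka's example, cf.\ Appendix B of \cite{Ha}, they descend to a proper
$T$-equivariant morphism of algebraic spaces $\widetilde{W} \to W$.

Finally, the preimage of $\Sigma_3$ is given by $p_1=p_2=y_1=y_2=0$ and has
codimension two. So the pullback of $\Omega$ is regular and nonzero in
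codimension one, hence everywhere. $\square$

\begin{theorem}\label{res}
The quotient $X = \widetilde{W}^s/T$ is a crepant resolution of $V/G$, and
$Br(X) = B_0(G) \simeq H^3(X,\Z)_{tors}$.
\end{theorem}
\textit{Proof.} By Lemmas \ref{base} and \ref{nodes}, $X' = W^s/T$ is a normal
variety projective over $M$, and $X \to X'$ is a small resolution. The function
field of $X'$ is $K$, so by Lemma \ref{inv} the projective map $X' \to Y$ lifts to
a projective birational map $X' \to V/G$. The form $\Omega$ descends to a nowhere
vanishing 8-form on $X$, hence $X \to V/G$ is crepant.

Blowing up the singular locus of $X'$ gives a quasiprojective resolution $X''$
of $V/G$ which dominates $X$. Both $Br(X)$ and $Br(X'')$ are subgroups of
$Br(X'_{reg})$. The first is the whole group by purity, and is contained in the
second by pullback. Thus $Br(X) = Br(X'')$, which is $B_0(G)$ by Sections 3 and 4
of \cite{BP}. The Kummer sequence gives a surjection
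$Br(X) \to H^3(X,\Z)_{tors}$ with divisible kernel, and this kernel is zero since
$Br(X)$ is finite. $\square$

\bigskip
\noindent
Theorems \ref{bog} and \ref{res} prove Theorem \ref{main}(a).

\section{Twisted derived categories}

For a smooth stack $\mathcal{X}$ and $\beta \in H^2(\mathcal{X},\mu_2)$, let
$D^b(\mathcal{X},\beta)$ be the bounded derived category of coherent sheaves on
the corresponding gerbe on which $\mu_2$ acts by the sign character. Up to
equivalence it depends only on the image of $\beta$ in
$H^2(\mathcal{X},\mathcal{O}^*)$. For $\mathcal{X} = [V/G]$ and the cocycle of
Theorem \ref{bog} it is $D^b_{G,\alpha}(V)$.

By a \textit{wall} we mean the following data:
\begin{enumerate}
\item[(i)] a smooth separated algebraic space $P$ with an action of an algebraic
group $R$ whose identity component is a central torus. The generic stabilizer is
trivial and $R$ preserves a nowhere vanishing form of top degree;

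\item[(ii)] a nontrivial cocharacter $\lambda$ of $R$ and an $R$-invariant union
$F$ of components of its fixed locus, such that
$$
S^{\pm} = \{x \in P \mid \lim_{t \to 0} \lambda(t^{\pm 1})x \in F\}
$$
are closed and smooth, and the limit maps $S^\pm \to F$ are affine space bundles.
\end{enumerate}
The stacks $[(P \setminus S^\pm)/R]$ are the two \textit{sides} of the wall. On a
smooth variety the conditions on $S^\pm$ other than closedness are automatic,
cf.\ \cite{BB}. For varieties and $\beta=0$ the next lemma is contained in
\cite{HL} and \cite{BFK}. We repeat their argument in the generality we need.

\begin{lemma}\label{window}
For any $\beta \in H^2([P/R],\mu_2)$, the two sides of a wall have equivalent
$\beta$-twisted derived categories.
\end{lemma}
\textit{Proof.} On $[F/R]$ the cocharacter $\lambda$ is central in the inertia
group. Its square lifts canonically to the gerbe, because the square of a lift
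does not depend on the lift. Replace $\lambda$ by its square. Then the
restriction to $F$ of any twisted complex $\mathcal{E}$ splits into weight
components $\mathcal{E}_w$. All restrictions are derived, and all our complexes
are perfect since $P$ is smooth.

Choose signs so that functions on $S^+$ have weights $\geq 0$. The normal bundle
$\mathcal{N}$ of $S^+$ then has positive weights on $F$. Their sum $\eta$ is a
locally constant function on $F$. Since the top form is invariant, the sum of the
normal weights of $S^-$ is $-\eta$, and $\eta>0$ because $\lambda$ acts
nontrivially. Let $\mathcal{W} \subset D^b([P/R],\beta)$ consist of the complexes
whose weights on $F$ lie in $[0,\eta)$. We claim that restriction from
$\mathcal{W}$ to $[(P \setminus S^+)/R]$ is an equivalence. The proof works for any
interval of $\eta$ consecutive integers, so it applies to $S^-$ as well after
inverting $\lambda$, and the lemma follows.

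For $\mathcal{E},\mathcal{E}' \in \mathcal{W}$ the untwisted complex
$\mathcal{H} = R\mathcal{H}om(\mathcal{E},\mathcal{E}')$ has weights $>-\eta$ on
$F$. Its local cohomology along $S^+$ is filtered by shifts of
$$
R\Gamma\big(S^+,\ \mathcal{H}|_{S^+} \otimes Sym^q\mathcal{N} \otimes
\det \mathcal{N}\big), \qquad q \geq 0.
$$
These have strictly positive weights, hence no invariants. Therefore restriction
is fully faithful on $\mathcal{W}$.

Any object on $[(P \setminus S^+)/R]$ extends to a complex $\mathcal{E}$ on
$[P/R]$. We move $\mathcal{E}$ into $\mathcal{W}$ by modifications along $S^+$,
treating one component of $[F/R]$ at a time. Let $\iota: S^+ \to P$ be the
inclusion and $\pi: S^+ \to F$ the limit map. By homotopy invariance the gerbe on
$[S^+/R]$ is pulled back from $[F/R]$, so $\pi^*$ is defined on twisted complexes.
Suppose that the highest weight $w$ of $\mathcal{E}|_F$ is $\geq \eta$. The complex
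$\iota^*\mathcal{E}^\vee \otimes \pi^*\mathcal{E}_w$ has weights $\geq 0$, so its
invariant sections over $S^+$ and over $F$ are the same. Thus the projection
$\mathcal{E}|_F \to \mathcal{E}_w$ extends to a map
$$
\mathcal{E} \longrightarrow \iota_*\pi^*\mathcal{E}_w.
$$
On $F$ the target is filtered by the complexes
$\mathcal{E}_w \otimes \Lambda^q\mathcal{N}^\vee[q]$. So its weights lie in
$[w-\eta,w]$, and the map is an isomorphism in weight $w$. Replacing $\mathcal{E}$
by the fiber of this map lowers the highest weight and creates no negative
weights. After finitely many steps all weights are $<\eta$.

Now apply the same procedure to the positive weights of $\mathcal{E}^\vee$. It
removes them and creates only weights $>-\eta$. Dualizing back gives an object of
$\mathcal{W}$. $\square$

\begin{lemma}\label{extend}
Suppose that $[P/R]$ is irreducible with function field $K$. Let $\beta$ be a
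$\mu_2$-valued class on one side of the wall whose image in $Br(K)$ is
unramified. Then $\beta$ extends to $[P/R]$.
\end{lemma}
\textit{Proof.} Let $S$ be the locus removed on this side. By the Gysin sequence,
the obstruction lies in $H^1(D,\Z/2)$, where $D$ is the union of the components
of $[S/R]$ of codimension one. This group injects into the cohomology of any dense
open substack of $D$.

A semisimple element which fixes a divisor pointwise and preserves a nowhere
vanishing top form acts trivially near that divisor. Hence the generic stabilizers
on $D$ are trivial. Each component of $D$ thus defines a discrete valuation of $K$,
and at its generic point the obstruction is the residue of the Brauer class. This
residue is zero by assumption. $\square$

\begin{theorem}\label{der}
For both $\alpha \in B_0(G)$ one has $D^b_{G,\alpha}(V) \simeq D^b(X,\alpha)$.
\end{theorem}
\textit{Proof.} Both classes are unramified and are represented by $\mu_2$-valued
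cocycles. Suppose that $[V/G]$ is joined to $X$ by a chain of walls. Then Lemmas
\ref{extend} and \ref{window} carry the class and its derived category along the
chain. The resulting class on $X$ has image $\alpha$ in $Br(K)$, hence in
$Br(X)$. We construct such a chain in three steps.

\medskip
\noindent
\textit{Step 1.} The subgroup $N \subset G$ contains the group $\{\pm 1\}^4$ of
scalars on the four summands. Let $\Gm^{\!4}$ act on $V \times \A^4$, the $n$-th
factor having weight 1 on $V_n$ and weight $-2$ on the $n$-th coordinate $q_n$ of
$\A^4$. The group $(G \times \Gm^{\!4})/\{\pm 1\}^4$ acts faithfully and preserves
the volume form. The quotient of the locus where all $q_n \neq 0$ is $[V/G]$.
Replacing the conditions $q_n \neq 0$ by $(u_n,v_n) \neq 0$, one at a time, we
cross four walls and arrive at
$$
\mathcal{X}_1 = \Big[\, \prod_{n=0}^3 (Bl_0V_n/\pm 1)\ \Big/\
\big(G/\{\pm 1\}^4\big) \Big].
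$$

\medskip
\noindent
\textit{Step 2.} The toric variety $C$ corresponds to the cone over a lattice
simplex. Let $n$ be the number of its lattice points, $T_C$ the big torus of $C$,
and $T'$ the kernel of the resulting map $\Gm^{\!n} \to T_C$. The following facts
are standard, cf.\ Chapters 14 and 15 of \cite{CLS}. The canonical orbifold over
$C$ and the projective resolution $\widetilde{C}$ are the GIT quotient stacks of
$\A^n$ by $T'$ for two chambers. A general segment between these chambers crosses
finitely many codimension one cones. At each crossing the adjacent quotients are
obtained from the semistable locus by removing the attracting or the repelling
coordinate subspace of a cocharacter of $T'$.

Pull these crossings back to $Z^\circ \times_{\A^{10}} \A^n$, with the action of
$T \times_{T_C} \Gm^{\!n}$. This space is smooth, since on $Z^\circ$ the vanishing
components of $\phi$ are part of a coordinate system. The product of the $n$
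coordinates of $\A^n$ is $z\xi$. Hence the natural top form on this space has the
same weight as $\Omega$, and is invariant. We obtain a chain of walls from an
orbifold $\mathcal{X}_2$ with coarse space $\widehat{Z}^\circ/T$ to $[W^\circ/T]$.

The map $\prod Bl_0V_n \to Q \times (Bl_0\,\A^2)^3$ given by $(b,a,s)$ is finite.
So by \eqref{circ} the coarse spaces of $\mathcal{X}_1$ and $\mathcal{X}_2$ are both
the normalization of $Z^\circ/T$ in $K$. Both stacks are smooth, separated and
Deligne--Mumford, with trivial stabilizers in codimension one. Such a stack is
determined by its coarse space, cf.\ Section 4.1 of \cite{FMN}. Thus
$\mathcal{X}_1 \simeq \mathcal{X}_2$.

\medskip
\noindent
\textit{Step 3.} To pass from $[W^\circ/T] = [\widetilde{W}^\circ/T]$ to
$X = \widetilde{W}^s/T$ we replace the conditions $\tau_l \neq 0$ by
$(B_l,e_jS_j,e_kS_k) \neq 0$, one index at a time. Consider $l=3$; the other
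indices are treated in the same way.

The subtorus $T_0 \subset T$ with coordinates $\nu_n$ acts freely on $Z$. Put
$R = T/T_0$ and $\lambda = \lambda_3$. Let $P \subset \widetilde{W}/T_0$ be the open
subspace defined by the current conditions for the indices 1 and 2. It contains
the whole locus $m_1m_2 \neq 0$. Therefore the smooth variety
$P_3 = \widetilde{W}_3/T_0$ has an equivariant \'etale map to $P$, which is an
isomorphism over $m_3=0$.

Normalize $B_1=1$. Then $P_3$ is projective over an affine variety with coordinates
$e_jA_j$, $e_jS_j$, $\tau_j$, $B_2$, $B_3$, $e_0$, $\kappa$. The cocharacter $\lambda$
has weight 1 on $B_3,e_1S_1,e_2S_2$, weight $-2$ on $\tau_3$, and weight 0 on the
others. So a point of $P_3$ has a limit as $t \to 0$ exactly when $\tau_3=0$. It has
a limit as $t \to \infty$ exactly when $B_3=e_1S_1=e_2S_2=0$. Both loci lie over
$m_3=0$, so their Bia\l ynicki-Birula decompositions in $P_3$ transfer to $P$.

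Group the fixed components into $F_1,\ldots,F_h$ by the weight of a linearized
ample line bundle on $P_3$. Order them so that the index strictly increases along
nonconstant orbits from $t=0$ to $t=\infty$. The unions
$\bigcup_{q \geq p}S^+_q$ and $\bigcup_{q \leq p}S^-_q$ are closed, cf.\ \cite{BB}.
Hence the open subspace
$$
P \setminus \Big(\bigcup_{q>p}S_q^+ \cup \bigcup_{q<p}S_q^-\Big),
$$
together with $F_p$, is a wall. Removing $S_p^-$ from the $p$-th wall gives the same
space as removing $S^+_{p+1}$ from the next one. The first side of this chain is
$\tau_3 \neq 0$ and the last is $(B_3,e_1S_1,e_2S_2) \neq 0$, as required.
$\square$

\section{Resolutions by schemes}

For $g \in G$ choose coordinates on which $g$ acts by $\exp(2\pi i\vartheta_n)$,
with $0 \leq \vartheta_n<1$. The \textit{age} of $g$ is $\sum \vartheta_n$. Let $v_g$
be the monomial valuation of $\C(V)$ with weights $\vartheta_n$. By \cite{IR}, the
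crepant exceptional divisors over $V/G$ correspond bijectively to the conjugacy
classes of age one, and the divisor $E_g$ has valuation $v_g|_K$. These are exactly
the exceptional divisors of any crepant resolution, and of the variety $X'$ from
the proof of Theorem \ref{res}.

\begin{theorem}
No crepant resolution of $V/G$ is a scheme.
\end{theorem}
\textit{Proof.} We show that such a scheme would share a singular local ring with
$X'$. Let $\mathfrak{p} \in X'$ be a generic point of the locus of double points
lying over the generic point of $\Sigma_3$. In the first chart of Section 3 it is
given by $p_1=p_2=\zeta_3=0$, $\zeta_1=\zeta_2 \neq 0$. Let $v$ be the valuation of
the exceptional divisor of its blowup. Then
$v(\tau_3)=v(\Delta_1)=v(\Delta_2)=1$, and the other factors in \eqref{dict} are
units at $\mathfrak{p}$. Extend $v$ to semi-invariants by
$v(\varphi) = v(\varphi^4)/4$. We get
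\begin{equation}\label{values}
\begin{array}{c|ccccccccc}
\varphi & b_1 & b_2 & b_3 & w_1 & w_2 & w_3 & \delta_1 & \delta_2 & \delta_3 \\
\hline
v & 0 & 0 & 1/2 & 1/4 & 1/4 & 0 & 1/2 & 1/2 & 0 \\
v_{x_3} & 0 & 0 & 1/2 & 1/4 & 1/4 & 0 & 0 & 0 & 0 \\
v_{\gamma_3} & 0 & 0 & 0 & 0 & 0 & 0 & 1/2 & 1/2 & 0
\end{array}
\end{equation}

We first claim that an element $g$ of age one, with
$v_g(\varphi) \leq v(\varphi)$ for these nine $\varphi$, is conjugate to $x_3$ or
$\gamma_3$. Note that $v_g(\varphi)=0$ if and only if $\varphi$ does not vanish
identically on $V^g$. So $g$ fixes a vector of $V_3$ with $w_3\delta_3 \neq 0$, which
forces $g$ to be trivial on $V_3$. Hence $t_1(g)=t_2(g)$. Also $g$ fixes a nonzero
vector of $V_0$.

If $t_1(g)=1$, then $g$ acts on $V_0$ by a scalar multiple of $\sigma_3$, hence by
$\pm\sigma_3$. It is nontrivial on both $V_1$ and $V_2$, with total age $1/2$ there.
An antidiagonal matrix has age $\geq 1/2$, so each of these two components is
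$diag(i,1)$ or $diag(1,i)$. Conjugating by $\gamma_1,\gamma_2,x_1$ as needed gives
$x_3$.

If $t_1(g)=0$, then $g$ is scalar, hence trivial, on $V_0$. For $j=1,2$ the number
$v_g(w_j) \leq 1/4$ lies in $\frac12\Z$, so it is zero. Thus $g$ acts on $V_j$
trivially or by an antidiagonal reflection. Since the age is one, both components
are reflections. Conjugating by powers of $x_1$ and $x_2$ gives $\gamma_3$. This
proves the claim.

\medskip
\noindent
Next we compute $v$ on the exceptional divisors of $X'$. Those through
$\mathfrak{p}$ are the components of $\theta=0$ and of $\zeta_3=0$. These two
divisors are given by
$$
\{p_1^2=\zeta_2\zeta_3,\ p_2^2=\zeta_1\zeta_3\} \quad \text{and} \quad
\{\zeta_3=0,\ p_1^2=p_2^2\},
$$
so they are reduced and have no common component. By \eqref{dict} their components
have the values in the second and the third row of \eqref{values}, respectively.
By the claim, $\theta$ is a local equation of $E_{x_3}$ and $\zeta_3$ is a local
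equation of $E_{\gamma_3}$. So all exceptional divisors are Cartier at
$\mathfrak{p}$, and the values of $v$ on their local equations are
\begin{equation}\label{mult}
v(E_{x_3}) = v(E_{\gamma_3}) = 1, \qquad v(E_g) = 0 \text{ for the other classes.}
\end{equation}

Now let $X^* \to V/G$ be a crepant resolution by a scheme, and let
$\mathfrak{p}^* \in X^*$ be the center of $v$. Since $V \to V/G$ is \'etale in
codimension one, for each of the nine $\varphi$ we have on $X^*$
$$
\tfrac14\, div(\varphi^4) = D_\varphi + \sum_g v_g(\varphi)E_g
$$
with $D_\varphi$ effective and integral. As $X^*$ is smooth, $v(D_\varphi)$ and
$n_g = v(E_g)$ are nonnegative integers. But $v(\varphi)<1$, so $v(D_\varphi)=0$ and
$v(\varphi)=\sum n_gv_g(\varphi)$. By the claim only $x_3$ and $\gamma_3$ occur in
this sum. Taking $\varphi=b_3$ and $\varphi=\delta_1$ shows that \eqref{mult} holds
on $X^*$ as well.

Finally, any prime divisor on $V/G$ has a positive multiple which is principal, say
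$m$ times it is $div(\psi)$. On both $X'$ and $X^*$ its strict transform $D$ satisfies
$$
mD = div(\psi) - \sum_g v_g(\psi)E_g.
$$
Hence $D$ is $\mathbb{Q}$-Cartier at $\mathfrak{p}$, and by \eqref{mult} the number
$v(D)$ is the same on the two models. A prime divisor therefore passes through
$\mathfrak{p}$ if and only if it passes through $\mathfrak{p}^*$. The local ring of a
point on a normal scheme is the intersection of the valuation rings of the prime
divisors through it. Thus
$\mathcal{O}_{X',\mathfrak{p}} = \mathcal{O}_{X^*,\mathfrak{p}^*}$ in $K$. The first
ring is singular and the second is regular, a contradiction. $\square$

\bigskip
\noindent
This completes the proof of Theorem \ref{main}.

\section{Open problems}

\begin{enumerate}
\item[(i)] Does $B_0(G)$ vanish whenever $V/G$ has a \textit{projective} crepant
resolution? By Theorem \ref{main}, a proof could not rely only on smoothness,
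crepancy and the derived equivalence.

\item[(ii)] Can the Brauer group of a crepant resolution of $V/G$ contain an
element of order greater than two? What is the smallest dimension in which it can
be nonzero?

\item[(iii)] Lemmas \ref{window} and \ref{extend} give the twisted and the untwisted
correspondence together whenever a chain of walls is available. Does the untwisted
correspondence imply the twisted one in general?
\end{enumerate}

\begin{thebibliography}{KKSS}

\bibitem[AM]{AM} M. Artin, D. Mumford, Some elementary examples of unirational
varieties which are not rational, Proc. London Math. Soc. 25 (1972), 75--95.

\bibitem[BFK]{BFK} M. Ballard, D. Favero, L. Katzarkov, Variation of geometric
invariant theory quotients and derived categories, J. Reine Angew. Math. 746
(2019), 235--303.

\bibitem[BP]{BP} V. Baranovsky, T. Petrov, Brauer groups and crepant resolutions,
arXiv:math/0509593.

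\bibitem[Ba]{Ba} V. Batyrev, Non-Archimedean integrals and stringy Euler numbers
of log-terminal pairs, J. Eur. Math. Soc. 1 (1999), 5--33.

\bibitem[BK]{BK} R. Bezrukavnikov, D. Kaledin, McKay equivalence for symplectic
resolutions of quotient singularities, Proc. Steklov Inst. Math. 246 (2004),
13--33.

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, Some theorems on actions of algebraic
groups, Ann. of Math. 98 (1973), 480--497; Some properties of the decompositions
of algebraic varieties determined by actions of a torus, Bull. Acad. Polon. Sci.
24 (1976), 667--674.

\bibitem[Bo]{Bo} F. Bogomolov, The Brauer group of quotient spaces by linear group
actions, Math. USSR Izv. 30 (1988), 455--485.

\bibitem[BKR]{BKR} T. Bridgeland, A. King, M. Reid, The McKay correspondence as an
equivalence of derived categories, J. Amer. Math. Soc. 14 (2001), 535--554.

\bibitem[BC]{BC} D. Burek, S. Cynk, Counterexamples to the Dais--Henk--Ziegler
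conjecture, arXiv:2612.44143.

\bibitem[CLS]{CLS} D. Cox, J. Little, H. Schenck, Toric Varieties, Amer. Math.
Soc., 2011.

\bibitem[DHZ]{DHZ} D. Dais, M. Henk, G. Ziegler, All abelian quotient
c.i.-singularities admit projective crepant resolutions in all dimensions, Adv.
Math. 139 (1998), 194--239.

\bibitem[DL]{DL} J. Denef, F. Loeser, Motivic integration, quotient singularities
and the McKay correspondence, Compositio Math. 131 (2002), 267--290.

\bibitem[FMN]{FMN} B. Fantechi, E. Mann, F. Nironi, Smooth toric Deligne--Mumford
stacks, J. Reine Angew. Math. 648 (2010), 201--244.

\bibitem[HL]{HL} D. Halpern-Leistner, The derived category of a GIT quotient,
J. Amer. Math. Soc. 28 (2015), 871--912.

\bibitem[Ha]{Ha} R. Hartshorne, Algebraic Geometry, Springer, 1977.

\bibitem[IR]{IR} Y. Ito, M. Reid, The McKay correspondence for finite subgroups of
$SL(3,\C)$, in: Higher-dimensional complex varieties (Trento, 1994), de Gruyter,
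1996, 221--240.

\bibitem[KKSS]{KKSS} S. Katz, A. Klemm, T. Schimannek, E. Sharpe, Topological
strings on non-commutative resolutions, arXiv:2212.08655.

\bibitem[Ka]{Ka} Y. Kawamata, Derived categories of toric varieties III, Eur. J.
Math. 2 (2016), 196--207.

\bibitem[Re]{Re} M. Reid, McKay correspondence, arXiv:alg-geom/9702016.

\bibitem[Sa]{Sa} D. Saltman, Noether's problem over an algebraically closed field,
Invent. Math. 77 (1984), 71--84.

\bibitem[Se]{Se} E. Segal, Equivalences between GIT quotients of Landau--Ginzburg
B-models, Comm. Math. Phys. 304 (2011), 411--432.

\end{thebibliography}

\end{document}
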